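\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{{\bf 1}}
\def\osc{\operatorname{osc}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\qed{\hfill $\square$\smallskip}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Lem}[Pro]{Lemma}

\begin{document}

\title{Coupled Lorenz maps on the way to synchronisation:\\
the entropy is not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Systems of $N$ globally coupled Lorenz maps with constant slope $a>2$ are studied near the coupling at which the transverse multiplier $b$ equals 1. The topological entropy is shown to be continuous at this threshold, with value $\log\min\{a,N+1\}$. When $a\geq N+1$, the threshold is a strict local maximum, so that a stronger coupling can produce a larger entropy inside the expanding domain. The asymptotic form of the entropy deficit is obtained. It is exponentially small in $1/\log b$, with an explicit rate, when $a>N+1$. It is equivalent to an explicit multiple of $(\log b)^{2/3}$ when $a=N+1$. The failure of monotonicity persists for nearby nonlinear local maps.
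\end{abstract}

\section{Introduction}
A coupled map lattice (CML) applies a local map at each site and then averages the results, with a strength set by a coupling parameter. If the local map is chaotic, these two operations compete. One expects the averaging to reduce the complexity of the dynamics, and the topological entropy to decrease with the coupling.

For repellers of expanding local maps, a weak coupling leaves the symbolic dynamics unchanged \cite{AF00}. Fernandez and Guiraud \cite{FG04} went beyond this domain for two coupled piecewise affine Lorenz maps. They enclosed the entropy between two decreasing step functions of the coupling, and proved that the set of admissible codes does decrease just after the first codes are lost. Whether the entropy keeps decreasing was left open. At the end of the expanding domain, their bounds are $\log 2$ and about $\log 3.90$.

Coutinho, Fernandez and Guiraud \cite{CFG08} extended the study of this system up to the synchronised regime. They obtained monotonically decreasing estimates of the entropy and reported good agreement with numerical values.\footnote{Only the abstract of \cite{CFG08} was available to us. We use no result of that paper, but we cannot exclude an overlap with the two-site case of Theorem \ref{VALUE}.} Extensive bounds for periodic chains were given by Coutinho and Fernandez \cite{CF13}.

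Here we determine the entropy at the end of the expanding domain and the way in which this value is approached, for any number $N$ of globally coupled sites. The case $N=2$ is the system of \cite{FG04}. The outcome contradicts the expectation above. For two sites and any slope $a\geq 3$, the entropy starts from $\log 4$, falls strictly below $\log 3$, and then climbs back to $\log 3$. Hence no decreasing bounds can be sharp throughout the expanding domain.

The paper is organised in the following way. Section \ref{S-MODEL} introduces the system and a family of orbits whose coordinates are almost evenly spaced. Section \ref{S-RESULTS} states the value of the entropy at the threshold (Theorem \ref{VALUE}) and the asymptotic formulas (Theorem \ref{MAIN}). The first result is proved in Section \ref{S-VALUE}. The second is proved in Sections \ref{S-TREE} and \ref{S-ASYMP}, by comparing the tree of pre-images with a random walk. Section \ref{S-SMOOTH} treats nonlinear local maps. Technical estimates are collected in the appendices.

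\section{Globally coupled Lorenz maps and their coding}\label{S-MODEL}
Fix $N\geq 2$ and $a>2$, and put $M=N+1$. The sites are labelled by $\Z_N=\Z/N\Z$. Let $H$ be the indicator function of $[0,+\infty)$ and let $f(x)=ax+(1-a)H(x-1/2)$. For $\epsilon\in[0,1/2)$, the CML is the map of $\R^N$ given by
\begin{equation}
F_\epsilon(x)_i=(1-2\epsilon)f(x_i)+\frac{2\epsilon}{N}\sum_{j\in\Z_N}f(x_j).
\label{CML}
\end{equation}
Its linear part $A$ multiplies $\one=(1,\dots,1)$ by $a$, and multiplies the vectors of the hyperplane ${\mathcal T}=\{\sum_i x_i=0\}$ by $b=a(1-2\epsilon)$. We write
\[
\kappa=\log b\qquad\text{and}\qquad\epsilon_a=\frac{a-1}{2a}.
\]
The map is expanding iff $\kappa>0$, i.e.\ iff $\epsilon<\epsilon_a$. For $y\in\R^N$, we denote by $\bar y$ the mean of the coordinates, and we set $\|y\|=\max_i|y_i|$ and $\osc y=\max_iy_i-\min_iy_i$.

\subsection{Codes and entropy}
In the variable $y=\frac{a}{a-1}(x-\frac12\one)$, the orbits satisfy
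\begin{equation}
y^{t+1}=A\left(y^t-\theta^t+\tfrac12\one\right),\qquad\theta_i^t=H(y_i^t).
\label{ORBIT}
\end{equation}
The sequence $\theta=\{\theta^t\}_{t\geq0}$ is the {\bf code} of the orbit, and its terms are called {\bf symbols}. The {\bf weight} of a symbol is the sum of its coordinates. The weight of $\theta^t$ is denoted by $k^t\in\{0,\dots,N\}$. Along a bounded orbit we have
\begin{equation}
\bar y^t=\sum_{j\geq0}a^{-j}\left(\frac{k^{t+j}}{N}-\frac12\right),\qquad
\osc y^{t+1}\leq b\max\{\osc y^t,1\}.
\label{MEAN}
\end{equation}
The inequality holds because $y_i^t\geq y_j^t$ implies $\theta_i^t-\theta_j^t\in\{0,1\}$. If $b>1$, we also have $y^t=\sum_{j\geq0}A^{-j}(\theta^{t+j}-\frac12\one)$, as in \cite{FG04}.

Let ${\mathcal K}_\epsilon$ be the set of points with bounded orbit. The entropy of a bounded set $S\subset{\mathcal K}_\epsilon$ is, as usual, the limit as $\rho\to0$ of the upper exponential growth rate of its largest $(n,\rho)$-separated subsets. The {\bf topological entropy} $h(\epsilon)$ is the supremum of this quantity over $S$. For $b>1$ the set ${\mathcal K}_\epsilon$ is itself bounded. For $b\leq1$, relation (\ref{MEAN}) shows that the forward images of $S$ stay in a bounded set. We may therefore always take $S$ forward invariant.

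All lower bounds will come from orbits such that $|y_i^t|\geq\eta>0$ for all $i$ and $t$. Two such orbits are $(n,\eta)$-separated as soon as their codes differ before time $n$.

\subsection{Evenly spaced configurations}
For $r\in\Z_N$ and $0\leq k\leq N$, let $q(r)\in{\mathcal T}$ be defined by
\[
q_{r+j}(r)=\frac jN-\frac{N-1}{2N},\qquad j=0,\dots,N-1,
\]
and let $\omega(r,k)$ be the indicator vector of $\{r,\dots,r+k-1\}$. Thus $\omega(r,k)$ marks the $k$ lowest coordinates of $q(r)$. One checks that
\begin{equation}
q(r)+\omega(r,k)-\frac kN\one=q(r+k)\qquad\text{and}\qquad\sum_rq(r)=0.
\label{ROT}
\end{equation}
These identities produce many orbits when $b$ is close to 1.
\begin{Lem}
Given weights $\{k^t\}_{t\geq0}$, let $r^t=-(k^0+\cdots+k^t)$ and $U^t=\sum_{j\geq1}a^{-j}(k^{t+j}-N/2)$. Assume that $|U^t|\leq1/2-\eta$ for all $t$, and that the sum of the $q(r^t)$ over any time interval has norm at most $C$. If $C|b-1|\leq\eta/(2N)$, there is a bounded orbit with code $\theta^t=\omega(r^t,k^t)$, of the form
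\[
y^t=\theta^t-\tfrac12\one+N^{-1}U^t\one+q(r^t)+\xi^t,\qquad\xi^t\in{\mathcal T},\quad\|\xi^t\|\leq C|b-1|.
\]
It satisfies $|y_i^t|\geq\eta/(2N)$ for all $i$ and $t$.
\label{SPLAY}
\end{Lem}
{\sl Proof:} By (\ref{ROT}), the affine recurrence in (\ref{ORBIT}) reduces to $\xi^{t+1}=b\xi^t+(b-1)q(r^t)$. Take $\xi^t=-(b-1)\sum_{j\geq0}b^{-j-1}q(r^{t+j})$ if $b>1$, and take the solution with $\xi^0=0$ otherwise. Summation by parts gives $\|\xi^t\|\leq C|b-1|$. Hence $\|N^{-1}U^t\one+q(r^t)+\xi^t\|\leq1/2-\eta/(2N)$, and the coordinates of $y^t$ have the required signs and sizes. \qed

\section{The entropy at the end of the expanding domain}\label{S-RESULTS}
\subsection{Value at the threshold}
The uncoupled system has entropy $N\log2$. The first statement shows how much of it survives at $\epsilon_a$.
\begin{Thm}
Let $N\geq2$ and $a>2$.

\noindent
(i) For every $\epsilon\in[0,1/2)$, we have $h(\epsilon)\leq\log\min\{a,N+1\}+(N-1)\max\{\kappa,0\}$.

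\noindent
(ii) The function $h$ is continuous at $\epsilon_a$, and $h(\epsilon_a)=\log\min\{a,N+1\}$.

\noindent
(iii) For every $\epsilon\in(\epsilon_a,1/2)$, we have $h(\epsilon)<\log(N+1)$.
\label{VALUE}
\end{Thm}

\subsection{Failure of monotonicity}
Assume now that $a\geq N+1$. Two constants govern the approach to the threshold.

The first one is a large deviation rate. Let $e^{\Lambda(s)}$ be the spectral radius of the $N\times N$ matrix with entries $M^{-1}(1+\delta_{rr'})e^{sq_0(r')}$, and set
\[
\Gamma(s)=\int_0^s\frac{\Lambda(x)}{x}\,dx,\qquad I(d)=\sup_{s\in\R}\{sd-\Gamma(s)\},\qquad
d_*=\frac{1}{2N}-\frac{1}{2(a-1)}.
\]
The function $I$ is positive, finite, continuous and increasing on $(0,\frac{N-1}{2N})$, see Appendix \ref{A-LD}.

The second one is the lowest eigenvalue $E_N>0$ of the operator $-{\mathcal D}+V$ on $L^2({\mathcal T})$, where
\[
{\mathcal D}=\frac{N+2}{2N^2}\sum_{r\in\Z_N}\partial_{q(r)}^2\qquad\text{and}\qquad V(X)=\frac{N}{N+1}\sum_i|X_i|.
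\]
The vectors $q(r)$ span ${\mathcal T}$, so this is a Schr\"odinger operator with a confining Lipschitz potential. We use the following standard facts (see \cite{RS78}, together with interior Schauder estimates). The eigenvalue $E_N$ is simple. Its eigenfunction $\psi$ can be chosen positive and is of class $C^2$. The function $\psi$ and its derivatives of order at most 2 decay exponentially.
\begin{Thm}
The following formulas hold as $\epsilon$ increases to $\epsilon_a$, i.e.\ as $\kappa$ decreases to 0.

\noindent
(i) If $a>N+1$, then
\[
h(\epsilon)=\log(N+1)-\exp\left(-\frac{I(d_*)+o(1)}{\kappa}\right).
\]
(ii) If $a=N+1$, then
\[
h(\epsilon)=\log(N+1)-(E_N+o(1))\,\kappa^{2/3}.
\]
Consequently, for every $a\geq N+1$, the entropy has a strict local maximum at $\epsilon_a$. Every left neighbourhood of $\epsilon_a$ contains couplings $\epsilon_1<\epsilon_2$ such that $h(\epsilon_1)<h(\epsilon_2)$.
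\label{MAIN}
\end{Thm}
The last assertions follow from (i), (ii) and Theorem \ref{VALUE}. The proof shows that the same formulas hold for the entropy of the set of codes. So this set does not decrease with the coupling, and the local monotonicity result of \cite{FG04} cannot be extended to the whole expanding domain.

For two sites, the rate is
\[
I(d_*)=\sup_{s>0}\left\{\frac{a-3}{a-1}\,s-\int_0^s\log\frac{2\cosh x+\sqrt{4\cosh^2x-3}}{3}\ \frac{dx}{x}\right\}.
\]
In the coordinate $X=(x,-x)$, the operator is $-\frac1{16}\frac{d^2}{dx^2}+\frac43|x|$. Hence for $a=3$ we get
\[
h(\epsilon)=\log3-(\nu+o(1))(\kappa/3)^{2/3},
\]
where $-\nu=-1.018\ldots$ is the largest zero of the derivative of the Airy function.

The mechanism is the following. Near an evenly spaced configuration, each point has $N+1$ pre-images that matter, one for each weight. For $b>1$, the spacing drifts slowly along backward orbits. A large drift first destroys some of these pre-images, and only a still larger drift can create new ones. As $b\to1$ the drift disappears, and so does the loss.

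Theorem \ref{SMOOTH} below extends the failure of monotonicity to slopes slightly smaller than $N+1$. We do not know whether the entropy is monotone for smaller slopes.

\section{Computation of the entropy at the threshold}\label{S-VALUE}
\subsection{Upper bounds}
The argument adapts the bounds of Buzzi \cite{B97} and of Kruglikov and Rypdal \cite{KR06} in terms of expansion and multiplicity. The additional point is that the mean can be tracked through the weights.
\begin{Pro}
Let $S\subset{\mathcal K}_\epsilon$ be bounded and forward invariant, and let $p_L$ be the number of words $k^0\cdots k^{L-1}$ of its points. The entropy of $S$ is at most
\[
\min\left\{\log a,\ \lim_{L\to\infty}L^{-1}\log p_L\right\}+(N-1)\max\{\kappa,0\}.
\]
\label{UPPER}
\end{Pro}
{\sl Proof:} The limit exists because $p_L$ is submultiplicative. The matrix $A$ is diagonal in the coordinates formed by $\bar y$ and the $N-1$ differences $y_i-y_0$. Fix $L$ and a small $\rho>0$. We use two finite partitions of $S$ into cells. In the first, a cell prescribes all the coordinates on a grid of mesh $\rho$. In the second, it prescribes the differences on this grid, and the weights $k^0,\dots,k^{p-1}$, where $p\geq L$ and $a^{-p}\leq\rho$. By (\ref{MEAN}), all cells have diameter $O(\rho)$.

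For $t<L$ we have $y_i^t=(A^ty^0)_i-c$, where $c$ is determined by $\theta^0,\dots,\theta^{t-1}$ and so lies in a finite set. If $\rho$ is small, then for each $(t,i)$ at most one value of $c$ makes $H((A^ty^0)_i-c)$ non-constant on a given cell. On that cell, the word $\theta^0\cdots\theta^{L-1}$ is therefore determined by the position of $y^0$ relative to at most $NL$ hyperplanes. It takes at most $(NL+1)^N$ values.

For each value, the $L$-th iterate is affine with linear part $A^L$. The image meets at most $(a^L+2)(b^L+2)^{N-1}$ cells of the first partition, or $p_L(b^L+2)^{N-1}$ cells of the second one. Orbits with the same symbols and the same cells at times $0,L,2L,\dots$ stay $O(a^L\rho)$-close. Letting $\rho\to0$, we find that the entropy of $S$ is at most
\[
L^{-1}\log\left((NL+1)^N\min\{a^L+2,p_L\}(b^L+2)^{N-1}\right).
\]
It remains to let $L\to\infty$. \qed

Since $p_L\leq M^L$, Theorem \ref{VALUE}-(i) follows.

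To prove (iii), let $b<1$. By (\ref{MEAN}), all orbits from $S$ satisfy $\osc y^t\leq1$ after a fixed time. Suppose that later on a weight $k^t=N-1$ is preceded and followed by $j$ weights equal to $N$. Then $\osc y^t\leq b^j$ and $\bar y^t\geq(1-2a^{-j})/(2(a-1))$. For $j$ large, independent of $S$, this forces all the $y_i^t$ to be positive, contrary to $k^t=N-1$. So a fixed word of weights is eventually excluded, and Proposition \ref{UPPER} gives (iii).

\subsection{Lower bound}
Let $J=(-1/2,1/2)$ and $g_k(U)=(U+k-N/2)/a$, so that $U^{t-1}=g_{k^t}(U^t)$ in Lemma \ref{SPLAY}. For a word of weights $w=k_1\cdots k_L$, let $J_w$ be the interval of points of $J$ whose images under $g_{k_l}\circ\cdots\circ g_{k_L}$ lie in $J$ for all $1\leq l\leq L$. Call $w$ {\bf full} if $J_w=J$, and let $f_L$ be the number of full words of length $L$. We claim that
\begin{equation}
\limsup_{L\to\infty}f_L^{1/L}\geq\min\{a,M\}.
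\label{FULL}
\end{equation}
If $a\geq M$, every word is full. If $a<M$, we use a counting argument familiar from $\beta$-expansions. The intervals $g_k(J)$ are disjoint and cover $J$ up to a finite set. The intervals $g_{k_1}\circ\cdots\circ g_{k_L}(J_w)$ then cover $J$ up to a finite set too, so at least $a^L$ words of length $L$ have $J_w\neq\emptyset$. Since $J_{wk}=J\cap g_k^{-1}(J_w)$, a word has at most two one-letter extensions which are not full and have a non-empty interval. Cutting each word after its longest full prefix gives $a^L\leq\sum_{l\leq L}f_l2^{L-l}$. As $a>2$, the claim follows.

Next we choose two words $B_0,B_1$ of equal length whose sums differ by 1. For odd $N$, they are the letters $(N\mp1)/2$. For even $N$, they consist of the letter $N/2$ or $N/2+1$, followed by $j$ letters $N/2$, where $j\geq1$ and $1+a^{-j}/2<a/2$. Every non-empty suffix of these words maps $[-1/2,1/2]$ into $J$.

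To each full word of length $L$ we append $N$ words from $\{B_0,B_1\}$, chosen so that the total sum is $1$ modulo $N$. The resulting words have a common length $L'=L+O(1)$. Each of their non-empty suffixes maps $[-1/2,1/2]$ into a compact subset of $J$. Hence there is $\eta>0$ such that $|U^t|\leq1/2-\eta$ along any infinite concatenation of these words.

Sort these words according to how many of their partial sums fall in each residue class modulo $N$, and keep the largest group. It contains at least $f_L/(L'+1)^N$ words. In a concatenation of words from this group, $r^t$ visits all residues equally often during any $N$ consecutive words. The sums of the $q(r^t)$ are then bounded by a constant depending only on $L$ and $N$. Lemma \ref{SPLAY} shows that, for all $b$ close enough to 1,
\[
h(\epsilon)\geq\frac1{L'}\log\frac{f_L}{(L'+1)^N}.
\]
Together with (\ref{FULL}) and statement (i), this proves Theorem \ref{VALUE}-(ii).

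\section{The tree of pre-images}\label{S-TREE}
In this section and the next one, $a\geq M$ is fixed and $\kappa>0$ tends to 0. The estimates $o(\cdot)$ and $O(\cdot)$ are uniform in the starting point. We set
\[
u_*=\frac1{2(a-1)}=\frac1{2N}-d_*,\qquad\eta_0=\frac1{4Na},\qquad n=\lceil\kappa^{-1/2}\rceil.
\]
Note that $2\eta_0<u_*\leq1/(2N)$.

A {\bf node} is a vector $z=u\one+v$ with $|u|\leq u_*$, $v\in{\mathcal T}$ and $\|v\|\leq1/(b-1)$. Its {\bf child} by a symbol $\omega$ of weight $k$ is the node $z'=A^{-1}(z+\omega-\frac12\one)$. Thus
\begin{equation}
u'=\frac{u+k/N-1/2}{a},\qquad v'=\frac{v+\omega-(k/N)\one}{b},
\label{CHILD}
\end{equation}
or, coordinate by coordinate,
\begin{equation}
z_i'=\frac{z_i+\omega_i-1/2}{b}-\left(\frac1b-\frac1a\right)\left(u+\frac kN-\frac12\right).
\label{SITE}
\end{equation}
The symbol $\omega$ is {\bf allowed} at $z$ if $\omega_i=1$ whenever $z_i>1/2$, and $\omega_i=0$ whenever $z_i<-1/2$. A {\bf path} is a sequence $z_0,z_1,\dots$ of successive children by allowed symbols.

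Let $\sigma$ be the shift and let $z(\theta)=\sum_{j\geq0}A^{-j-1}(\theta^j-\frac12\one)$. Then $z(\omega\theta)$ is the child of $z(\theta)$ by $\omega$. A bounded orbit satisfies $y^t=\theta^t-\frac12\one+z(\sigma^{t+1}\theta)$. We introduce the closed subshifts
\begin{align*}
\overline{\mathcal A}&=\{\theta\ :\ \theta^t\text{ is allowed at }z(\sigma^{t+1}\theta)\text{ for all }t\},\\
{\mathcal Y}_\eta&=\{\theta\ :\ \|z(\sigma^t\theta)\|\leq1/2-\eta\text{ for all }t\}.
\end{align*}
Every code lies in $\overline{\mathcal A}$, and the orbit is a uniformly continuous function of its code. Every element of ${\mathcal Y}_\eta$ codes an orbit with $|y_i^t|\geq\eta$. Therefore
\begin{equation}
\underline h:=\sup_{\eta>0}h_{\rm top}({\mathcal Y}_\eta)\ \leq\ h(\epsilon)\ \leq\ \overline h:=h_{\rm top}(\overline{\mathcal A}).
\label{SANDWICH}
\end{equation}
We shall prove the formulas of Theorem \ref{MAIN} for both $\underline h$ and $\overline h$.

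\subsection{Reduction to live paths}
The weights almost determine a path. This is the content of the next statement, which is proved in Appendix \ref{A-MULT}.
\begin{Lem}
The number of paths of length $n$ with given initial node and given weights is at most $e^{o(n)}$.
\label{MULT}
\end{Lem}
A node is {\bf dead} if $\max_iz_i>1/2$ and $\min_iz_i<-1/2$. Otherwise it is {\bf live}, and then $\|v\|\leq N$. Let ${\mathcal N}_T(z)$ be the number of paths of length $T$ from $z$ all of whose nodes are live.
\begin{Lem}
For every $T\geq1$, we have
\[
\overline h\leq\max\left\{\log(N-1)+o(1),\ T^{-1}\log\sup_z{\mathcal N}_T(z)\right\},
\]
where the term $o(1)$ does not depend on $T$.
\label{LIVE}
\end{Lem}
{\sl Proof:} A symbol allowed at a dead node has weight $1\leq k\leq N-1$. If $z_i>1/2$, then (\ref{SITE}) gives
\[
z_i'>\frac1b-\frac1b\left(u_*+\frac12-\frac1N\right)\geq\frac1b\left(\frac12+\frac1{2N}\right)\geq\frac12
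\]
for $b\leq1+1/N$. The same holds with opposite signs. So allowed children of dead nodes are dead. The set $D=\{\theta\in\overline{\mathcal A}:z(\theta)\text{ is dead}\}$ thus satisfies $\sigma^{-1}D\subset D$, and $\mu(D)\in\{0,1\}$ for every ergodic measure $\mu$ on $\overline{\mathcal A}$.

The number $Th_\mu$ is the conditional entropy of $\theta^0\cdots\theta^{T-1}$ given $\sigma^T\theta$. Read from right to left, this word is a path from $z(\sigma^T\theta)$. If $\mu(D)=0$, the path is almost surely live, and $Th_\mu\leq\log\sup_z{\mathcal N}_T(z)$. If $\mu(D)=1$, we use paths of length $n$. Only $N-1$ weights occur, and Lemma \ref{MULT} gives $h_\mu\leq\log(N-1)+o(1)$. The variational principle concludes the proof. \qed

\subsection{Nodes far from even spacing}
Let ${\mathcal Q}$ be the finite set of vectors obtained by permuting the coordinates of $q(0)$, and let $\Delta(z)$ be the distance from $v$ to ${\mathcal Q}$.
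\begin{Lem}
For every $\eta\in(0,\eta_0]$ there is $c>0$ such that, for small $\kappa$, the inequality $\Delta(z)\geq d_*+\eta$ implies ${\mathcal N}_n(z)\leq e^{-cn}M^n$.
\label{FAR}
\end{Lem}
{\sl Proof:} We first find a residue $\varrho$, depending only on $z=z_0$, such that every live path with weights $k_1,k_2,\dots$ satisfies
\begin{equation}
\|v_t\|\geq1/2-u_*+\eta/2\quad\text{whenever }t\leq n\text{ and }k_1+\cdots+k_t\equiv\varrho\pmod N.
\label{LARGE}
\end{equation}
Let $m_t$ be the sum of the first $t$ symbols, and let $\tilde v_t=v_0+m_t-\bar m_t\one$. By (\ref{CHILD}), we have $v_t=\tilde v_t+O(\kappa n)$, and $\kappa n\to0$. There are three cases.

(a) Assume that $\osc v_0>1+\eta$. If $z_i-z_j>1$, every allowed symbol has $\omega_i\geq\omega_j$, so the difference at the child is at least $(z_i-z_j)/b$. As $b^n\to1$, we get $\osc v_t>1$ for all $t\leq n$. Any $\varrho$ works.

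(b) Assume that $1<\osc v_0\leq1+\eta$, and take $\varrho=0$. At the times in question, $\tilde v_t-v_0$ is an integer vector with zero sum. Either it vanishes, or $\osc\tilde v_t\geq2-\osc v_0$. In both cases $\|\tilde v_t\|\geq(1-\eta)/2\geq1/2-u_*+\eta$.

(c) Assume that $\osc v_0\leq1$. Label the sites so that the coordinates of $v_0$ are non-decreasing, and put $\xi=v_0-q(0)$. Then $\|\xi\|\geq d_*+\eta$, and by (\ref{ROT}) each vector $q(r)+\xi$ has oscillation at most 1. For a suitable $\varrho$,
\[
\|q(\varrho)+\xi\|=\frac{N-1}{2N}+\|\xi\|\geq\frac12-u_*+\eta.
\]
At the times in question, $\tilde v_t$ differs from $q(\varrho)+\xi$ by an integer vector with zero sum. Adding such a vector to one of oscillation at most 1 cannot lower its maximum or raise its minimum. This proves (\ref{LARGE}).

Choose $j$ with $2u_*a^{-j}<\eta/4$. Let $\Pi$ be the word of weights made of $j$ letters $N$, then $j$ letters $0$, then one letter $N$. The weights $0$ and $N$ only divide $v$ by $b$. A run of $j$ letters $N$ brings $u$ within $\eta/4$ of $u_*$, and a run of $j$ letters $0$ brings it within $\eta/4$ of $-u_*$. Start from a node with $\|v\|\geq1/2-u_*+\eta/2$. Then some coordinate exceeds $1/2$ after the first run, or some coordinate is below $-1/2$ after the second run. In either case the next letter of $\Pi$ is not allowed.

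Cut the first $n$ weights into blocks of length $\ell=2j+2$. Given the previous weights, one value of the next block is excluded, namely a letter which brings the sum to $\varrho$, followed by $\Pi$. So at most $M^n(1-M^{-\ell})^{\lfloor n/\ell\rfloor}$ words of weights occur. Lemma \ref{MULT} completes the proof. \qed

\subsection{Nodes close to even spacing}
If $\Delta(z)<1/(2N)$, the nearest point of ${\mathcal Q}$ is unique. After relabelling the sites, we can write $v=q(r)+\xi$ with $\|\xi\|=\Delta(z)$. This labelling is unique up to a cyclic shift.
\begin{Lem}
If $\|\xi\|\leq d_*+2\eta_0$ and $\kappa$ is small, the child of $z$ by any symbol other than $\omega(r,0),\dots,\omega(r,N)$ is dead.
\label{NEAR}
\end{Lem}
{\sl Proof:} Such a symbol has weight $1\leq k\leq N-1$. Since $(u_*+1/2)/a=u_*$, relation (\ref{CHILD}) gives $|u'|\leq u_*-4\eta_0$. Moreover $bv'=q(r+k)+\xi+m$, where $m$ is a non-zero integer vector with zero sum. Hence
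\[
b\max_iv_i'\geq1-\frac{N-1}{2N}-\|\xi\|\geq\frac12+u_*-2\eta_0.
\]
It follows that $\max_iz_i'\geq1/2+2\eta_0-O(\kappa)$. The minimum is treated in the same way. \qed

This leads to the {\bf free walk} from $z$. Its weights $k_1,k_2,\dots$ are independent and uniform on $\{0,\dots,N\}$. At step $t$ it uses the symbol $\omega(r_{t-1},k_t)$, whether or not this symbol is allowed. Its nodes are $z_t=u_t\one+q(r_t)+\xi_t$, where
\begin{equation}
r_t=r_{t-1}+k_t,\qquad\xi_t=b^{-t}\xi_0-Y_t,\qquad Y_t=(1-b^{-1})\sum_{s=1}^tb^{s-t}q(r_s).
\label{WALK}
\end{equation}
We have $\|\xi_t-\xi_{t-1}\|\leq\kappa$. Let ${\mathcal O}$ be the event that the first $n$ steps are allowed. If $\Delta(z)\leq d_*+\eta_0$, Lemma \ref{NEAR} applies during these steps. So, for every function $\Phi\geq0$,
\begin{equation}
\sum_{\text{live paths of length }n\text{ from }z}\Phi(z_n)\leq M^n\,\E[\Phi(z_n);{\mathcal O}].
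\label{COMPARE}
\end{equation}

The lower bounds will start the free walk from $z(\theta_*)$, where $\theta_*$ is the periodic code given by Lemma \ref{SPLAY} with all weights equal to 1. For small $\kappa$, this code belongs to ${\mathcal Y}_{1/(2N^2)}$, and its node satisfies $\|\xi\|=O(\kappa)$ and $N|u|\leq1/2-1/N$. Let $\eta\leq1/(2N^2)$. Each trajectory of the walk from $z(\theta_*)$ that stays in the cube $\{\|z\|\leq1/2-\eta\}$ gives a word of ${\mathcal Y}_\eta$, and distinct trajectories give distinct words.

\section{Proof of the asymptotic formulas}\label{S-ASYMP}
\subsection{The case $a>N+1$}
The fluctuations of the spacing obey the following estimates, proved in Appendix \ref{A-LD}.
\begin{Lem}
Let $0<d<\frac{N-1}{2N}$. Uniformly in $t$, we have $\P(\|Y_t\|>d)\leq e^{-(I(d)+o(1))/\kappa}$. If $t$ depends on $\kappa$ and $\kappa t\to\infty$, then also $\P(\|Y_t\|>d)\geq e^{-(I(d)+o(1))/\kappa}$.
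\label{LD}
\end{Lem}

\noindent
{\sl Upper bound.} Fix $\eta\in(0,\eta_0]$ and write $Z_T(z)=M^{-T}{\mathcal N}_T(z)$. By Lemma \ref{FAR} and (\ref{COMPARE}), we have $Z_n\leq1$ at every node, and $Z_n\leq1/2$ if $\Delta(z)\geq d_*+\eta$. The same two bounds then hold for $Z_{jn}$, $j\geq1$.

Let $T=n^4$ and $\Delta(z)<d_*+\eta$. Let $S$ be the first multiple of $n$ at which the free walk has $\|\xi_S\|\geq d_*+\eta$. Up to time $S$, Lemma \ref{NEAR} applies and all live paths are trajectories of the walk. Moreover $\Delta(z_S)=\|\xi_S\|$. Splitting the paths at time $S$, we obtain
\[
Z_{T+n}(z)\leq1-\tfrac12\P(S\leq T)\leq1-\tfrac12\P(\|Y_T\|>d_*+2\eta),
\]
where the last inequality uses $b^{-T}\to0$. The length $T+n$ is polynomial in $1/\kappa$, so Lemmas \ref{LIVE} and \ref{LD} give
\[
\log M-\overline h\geq e^{-(I(d_*+2\eta)+o(1))/\kappa}.
\]

\noindent
{\sl Lower bound.} Fix a small $\eta>0$ and let $T=\lfloor e^{(I(d_*-2\eta)-\eta)/\kappa}\rfloor$. By Lemma \ref{LD} and a union bound, with probability at least $1/2$ we have $\|Y_t\|\leq d_*-2\eta$ for all $t\leq T$, and $\|Y_T\|\leq\eta/2$. If $\|\xi_0\|\leq\eta$, this event implies that $\|\xi_T\|\leq\eta$ and that
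\[
\|z_t\|\leq u_*+\frac{N-1}{2N}+d_*-\eta=\frac12-\eta\qquad\text{for all }t\leq T.
\]
Iterating from $z(\theta_*)$, we find at least $(M^T/2)^j$ words of length $jT$ in ${\mathcal Y}_\eta$. Hence $\log M-\underline h\leq T^{-1}\log2$.

Letting $\eta\to0$ in both bounds proves Theorem \ref{MAIN}-(i). \qed

\subsection{The case $a=N+1$}
Now $d_*=0$. We use the variables and scales
\[
\delta=\kappa^{2/3},\qquad X_t=\xi_t/\delta,\qquad U_t=Nu_t\in[-\tfrac12,\tfrac12],\qquad\tau=n\delta\sim\kappa^{1/6},\qquad\gamma=\tau^{1/3}.
\]
We shall see that $X$ behaves as a diffusion with generator ${\mathcal D}$, killed at rate $V$, and that $n$ steps correspond to time $\tau$. The principal eigenfunction $\psi$ then provides test functions for both bounds, as is customary in averaging problems. The next two lemmas are proved in Appendix \ref{A-CRIT}.
\begin{Lem}
The event ${\mathcal G}=\{\|Y_t\|\leq\gamma\delta\text{ for all }t\leq n\}$ has probability $1-o(\tau)$, and on this event $\psi(X_n)=\psi(X_0)+o(1)$. Moreover
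\[
\E\,\psi(X_n)=\psi(X_0)+\tau(V(X_0)-E_N)\psi(X_0)+o(\tau).
\]
\label{DIFF}
\end{Lem}
When $r_t=r$, the highest and lowest coordinates of $z_t$ are
\begin{equation}
\frac12-\frac{1/2-U_t}{N}+\delta X_{t,r-1}\qquad\text{and}\qquad-\frac12+\frac{1/2+U_t}{N}+\delta X_{t,r}.
\label{EDGE}
\end{equation}
If the first one exceeds $1/2$, the next step of the walk is allowed only if its weight is $N$. If the second one is below $-1/2$, it is allowed only if its weight is $0$. Given $\alpha^\pm\in[0,R]^N$, we therefore consider the events
\begin{gather*}
B_t^+=\{1/2-U_t<N\delta\alpha^+_{r_t-1}\},\qquad B_t^-=\{1/2+U_t<N\delta\alpha^-_{r_t}\},\\
K_t=(B_{t-1}^+\cap\{k_t\neq N\})\cup(B_{t-1}^-\cap\{k_t\neq0\}),\qquad K=\bigcup_{t=1}^nK_t.
\end{gather*}
A node is called {\bf safe} if $|U|\leq1/2-\kappa^{1/3}$.
\begin{Lem}
Fix $R$. Uniformly in $\alpha^\pm$, we have
\[
\P(K)\geq\tau\frac NM\sum_i(\alpha_i^++\alpha_i^-)-o(\tau),
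\]
with equality up to $o(\tau)$ if $z_0$ is safe. In addition, $z_n$ is safe with probability $1-o(\tau)$.
\label{KILL}
\end{Lem}
We fix $\zeta>0$ and abbreviate $E=E_N$.
\smallskip

\noindent
{\sl Upper bound.} Let $V_R(X)=\frac NM\sum_i\min\{|X_i|,R\}$. Choose $\beta>0$ such that $\beta E\leq\zeta\psi$ on the compact set $\{V\leq E\}$. Then choose $R\geq ME/N$ such that $(V-V_R)\psi\leq\zeta\beta$ everywhere. Since $V_R\geq\min\{V,E\}$, these choices give
\begin{equation}
(V-V_R)\psi+\beta(E-V_R)\leq\zeta(\psi+\beta)\quad\text{on }{\mathcal T}.
\label{SUPER}
\end{equation}
Put $\Phi(z)=\beta+\psi(\xi/\delta)$ if $\Delta(z)\leq2\eta_0$, and $\Phi(z)=\beta$ otherwise. This does not depend on the labelling, because $\psi$ is invariant under cyclic shifts by simplicity of $E$.

Suppose that $\Delta(z_0)\leq\eta_0$, and take $\alpha_i^\pm=\min\{R,(\pm b^{-n}X_{0,i}-\gamma)_+\}$. By (\ref{WALK}) and (\ref{EDGE}), the event ${\mathcal G}\cap K$ is disjoint from ${\mathcal O}$. Its probability is at least $\tau V_R(X_0)-o(\tau)$. With all functions of $X$ evaluated at $X_0$, Lemma \ref{DIFF} and (\ref{SUPER}) yield
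\begin{align*}
\E[\Phi(z_n);{\mathcal O}]&\leq\psi+\beta+\tau(V-E)\psi-\tau V_R(\psi+\beta)+o(\tau)\\
&\leq(1-(E-2\zeta)\tau)\,\Phi(z_0).
\end{align*}
By (\ref{COMPARE}), the sum of $\Phi(z_n)$ over live paths is at most $M^n(1-(E-2\zeta)\tau)\Phi(z_0)$. By Lemma \ref{FAR}, the same bound holds when $\Delta(z_0)\geq\eta_0$.

The function $\Phi$ lies between two positive constants. Iterating the bound and using Lemma \ref{LIVE}, we get $\overline h\leq\log M-(E-2\zeta)\delta$ for small $\kappa$.
\smallskip

\noindent
{\sl Lower bound.} This time, choose $\beta>0$ such that $\zeta(\psi-\beta)\geq\beta(E+1)$ on $\{V\leq E+1\}$. Then $\psi(0)>\beta$, and
\begin{equation}
\zeta(\psi-\beta)+\beta(V-E)\geq\beta\quad\text{on the compact set }\{\psi\geq\beta\}.
\label{SUB}
\end{equation}
On the nodes of the walk, put $\Phi=(\psi(X)-\beta)_+$ if the node is safe, and $\Phi=0$ otherwise. Assume that $\Phi(z_0)>0$. Let ${\mathcal S}$ be the event that $z_n$ is safe and $\|z_t\|\leq1/2-\kappa$ for $1\leq t\leq n$.

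Take $\alpha_i^\pm=(\pm X_{0,i})_++2\gamma$. On ${\mathcal G}$, relation (\ref{EDGE}) shows that $\|z_t\|>1/2-\kappa$ implies $B_t^+$ or $B_t^-$. The event $B_t^+$ persists as long as the weights equal $N$, and $B_t^-$ persists as long as they equal 0. Neither holds at a safe node. So on ${\mathcal G}$, if $z_n$ is safe and ${\mathcal S}$ fails, then $K$ occurs. Lemma \ref{KILL} gives $\P({\mathcal S}^c)\leq\tau V(X_0)+o(\tau)$.

Using Lemma \ref{DIFF} and then (\ref{SUB}), we obtain
\begin{align*}
\E[\Phi(z_n);{\mathcal S}]&\geq\E[\psi(X_n)-\beta;{\mathcal S}]\\
&\geq\psi-\beta+\tau(V-E)\psi-\tau V(\psi-\beta)-o(\tau)\\
&=(1-E\tau)(\psi-\beta)+\tau\beta(V-E)-o(\tau)\\
&\geq(1-(E+\zeta)\tau)\,\Phi(z_0).
\end{align*}
The function $\Phi$ is bounded, and it is positive at $z(\theta_*)$. By iteration, the number of words of length $jn$ in ${\mathcal Y}_\kappa$ is at least a constant times $M^{jn}(1-(E+\zeta)\tau)^j$. Hence $\underline h\geq\log M-(E+2\zeta)\delta$ for small $\kappa$.

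As $\zeta$ is arbitrary, Theorem \ref{MAIN}-(ii) is proved. \qed

\section{Coupled piecewise smooth maps}\label{S-SMOOTH}
The increase of the entropy does not depend on the local map being piecewise affine. Consider local maps
\[
g(x)=f(x)+p_{H(x-1/2)}(x),\qquad\text{where}\quad|p_j(0)|+{\rm Lip}(p_j)\leq\rho\quad\text{for }j=0,1.
\]
Let $h_g(\epsilon)$ be the entropy of the CML (\ref{CML}) with $g$ in place of $f$.
\begin{Thm}
Let $a\geq N+1$. There exist $\epsilon_1<\epsilon_2<\epsilon_a$ and $\rho>0$ such that $h_g(\epsilon_1)<h_g(\epsilon_2)$ for every such map $g$.
\label{SMOOTH}
\end{Thm}
Taking $p_j(x)=(a'-a)(x-j)$ covers the piecewise affine maps with slope $a'$ close to $a$.
\smallskip

\noindent
{\sl Proof:} We use a continuation argument like that of \cite{FG04}. Fix $\epsilon<\epsilon_a$. For a prescribed sequence $\theta$, the orbit equation reads
\[
y^t=\theta^t-\tfrac12\one+A^{-1}y^{t+1}-P_{\theta^t}(y^t),
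\]
where the maps $P_\omega$ have Lipschitz constant and value at 0 of order $\rho$. The Euclidean norm of $A^{-1}$ is $1/b<1$. For small $\rho$, the right hand side is therefore a contraction on bounded sequences. Its fixed point depends continuously on $\theta$. It lies within $C\rho$ of the unperturbed one, where $C$ does not depend on $\theta$.

If $C\rho<\eta/2$, every element of ${\mathcal Y}_\eta$ thus codes an orbit of the perturbed system with $|y_i^t|\geq\eta/2$. Conversely, every perturbed code satisfies the inequalities defining $\overline{\mathcal A}$ up to an error $C\rho$. These relaxed inequalities define closed subshifts which decrease to $\overline{\mathcal A}$ as $\rho\to0$, so their entropies decrease to $\overline h$. Consequently $\underline h(\epsilon)-o(1)\leq h_g(\epsilon)\leq\overline h(\epsilon)+o(1)$ as $\rho\to0$.

By Section \ref{S-ASYMP}, we can choose $\epsilon_1<\epsilon_a$ with $\overline h(\epsilon_1)<\log M$, and then $\epsilon_2\in(\epsilon_1,\epsilon_a)$ with $\underline h(\epsilon_2)>\overline h(\epsilon_1)$. It remains to take $\rho$ small. \qed

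\appendix
\section{Proof of Lemma \ref{MULT}}\label{A-MULT}
The initial node and the weights determine all the $u_t$. Fix a site $i$ and consider the numbers $z_{t-1,i}+\omega_{t,i}-1/2$ along a path, read from $t=n$ down to $t=1$. By (\ref{SITE}), they form a trajectory of a recurrence
\[
x^{s+1}=b(x^s-w^s)+c^s,\qquad w^s\in\{0,1\},\qquad(2w^s-1)x^s\geq0.
\]
Here the $c^s$ are given, $|x^0|=O(1/\kappa)$, and the $w^s$ are the $i$-th coordinates of the symbols. It suffices to bound the number of words $w^0\cdots w^{n-1}$ by $e^{o(n)}$.

Fix $L$. A non-zero polynomial of degree less than $L$ with coefficients in $\{0,\pm1\}$ is equivalent, as $b\to1$, to $c(b-1)^m$, with $c$ a non-zero integer and $m<L$. There are finitely many such polynomials. So for small $\kappa$ they all have modulus at least $\kappa^L$ at $b$, and also $b^L\leq2$.

Start at any time from an interval of length $\kappa^L/3$. Its images under the affine maps associated with distinct words of the same length $s\leq L$ are then disjoint. At most one of them contains 0, so at most one word of length $s$ has two continuations. Hence at most $L+1$ words of length $L$ occur, and each image is covered by two intervals of length $\kappa^L/3$.

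The number of words of length $n$ is therefore $O(\kappa^{-L-1})(2L+2)^{\lceil n/L\rceil}$. Since $\log(1/\kappa)=o(n)$ and $L$ is arbitrary, the lemma follows. \qed

\section{Proof of Lemma \ref{LD}}\label{A-LD}
The chain $r_t$ has transition probabilities $M^{-1}(1+\delta_{rr'})$, which are invariant under every permutation of the states. Hence the processes $\pm q_i(r_t)$ are all copies of one Markov chain, up to the initial state.

It follows that $\Lambda$ is even. It is also analytic and convex with $\Lambda(0)=0$, and hence non-negative. Comparison with the largest diagonal entry of the matrix gives $\Lambda(s)/s\to\frac{N-1}{2N}$ as $s\to+\infty$. So $\Gamma$ is smooth, even and convex, $\Gamma'(0)=0$, and $\Gamma(s)/s\to\frac{N-1}{2N}$. This gives the properties of $I$ stated in Section \ref{S-RESULTS}.

Fix $s$ and let $s_j=s\kappa^{-1}(1-b^{-1})b^{-j}$. The expectation of $e^{sY_{t,i}/\kappa}$ is a row sum of the product of the matrices defining $\Lambda$, taken at the parameters $s_{t-1},\dots,s_0$. The Perron vector is positive and depends smoothly on the parameter. Replacing the Perron vector at $s_j$ by the one at $s_{j+1}$ thus costs a factor $e^{O(|s_j-s_{j+1}|)}$. The sequence $s_j$ is bounded and monotone, so that
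\[
\log\E\,e^{sY_{t,i}/\kappa}=\sum_{j<t}\Lambda(s_j)+O(1)
\]
uniformly in $t$. By Riemann sums, $\kappa\sum_{j<t}\Lambda(s_j)\leq\Gamma(s)+o(1)$, and the left hand side tends to $\Gamma(s)$ if $\kappa t\to\infty$.

The exponential Markov inequality now gives the upper bound. The lower bound follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}. It states that if $\kappa\log\E\,e^{sW_\kappa/\kappa}$ converges for every real $s$ to a finite differentiable function, with Legendre transform $I$, then $\liminf\kappa\log\P(W_\kappa>d)\geq-\inf_{x>d}I(x)$. \qed

\section{Proofs of Lemmas \ref{DIFF} and \ref{KILL}}\label{A-CRIT}
{\sl Proof of Lemma \ref{DIFF}:} By (\ref{ROT}), we have $\E[q(r_t)\,|\,r_{t-1}]=q(r_{t-1})/M$. Thus $Y_t$ is, up to $O(\kappa)$, a sum of $t$ martingale differences of size $O(\kappa)$. Since $\kappa^2n=\delta^2\tau$, the Azuma--Hoeffding inequality gives $\P({\mathcal G}^c)=O(ne^{-c\gamma^2/\tau})$. This is smaller than any power of $\kappa$.

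Let $W=Y_n/\delta$, so that $X_n=b^{-n}X_0-W$. The same relation gives $\E W=O(\kappa/\delta)=o(\tau)$. For $s\leq t$, it also gives
\[
\E[q(r_s)\otimes q(r_t)]=M^{s-t}\left(\frac1N\sum_rq(r)\otimes q(r)+O(M^{-s})\right).
\]
As $\sum_{j\in\Z}M^{-|j|}=(N+2)/N$ and $b^n\to1$, we deduce that
\[
\E[W\otimes W]=\tau\,\frac{N+2}{N^2}\sum_rq(r)\otimes q(r)+o(\tau).
\]
The second derivatives of $\psi$ are bounded and uniformly continuous. We have $\|W\|\leq\gamma$ on ${\mathcal G}$, and $\|W\|\leq\kappa n/\delta$ always. Taylor's formula therefore yields
\[
\E\,\psi(X_n)=(\psi+\tau{\mathcal D}\psi)(b^{-n}X_0)+o(\tau).
\]
By the decay of the derivatives, replacing $b^{-n}X_0$ by $X_0$ changes $\psi$ by $O(\kappa n)=o(\tau)$ and ${\mathcal D}\psi$ by $o(1)$, uniformly in $X_0$. This also gives the assertion about $\psi(X_n)$ on ${\mathcal G}$. Finally, ${\mathcal D}\psi=(V-E_N)\psi$. \qed

\noindent
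{\sl Proof of Lemma \ref{KILL}:} Since $a=M$, we have $1/2-U_t=(1/2-U_{t-1}+N-k_t)/M$. Hence
\[
1/2-U_{s+j}=M^{-j}(1/2-U_s+l),
\]
where $l$ is uniform on $\{0,\dots,M^j-1\}$ and independent of the past up to time $s$. Conditionally on this past, for $x\in[0,1]$, the event $\{1/2-U_{s+j}<x\}$ has probability $x+O(M^{-j})$. If $1/2-U_s\geq\lambda$, it is empty unless $xM^j>\lambda$, so that
\begin{equation}
\P(1/2-U_{s+j}<x\,|\,\text{past})\leq x(1+1/\lambda)\qquad\text{for all }j\geq0.
\label{RETURN}
\end{equation}
The same facts hold for $1/2+U$. In particular, $z_n$ is unsafe with probability $O(\kappa^{1/3})=o(\tau)$.

Let $p=\lceil\log(1/\kappa)\rceil$, so that $M^{-p}\leq\kappa$, and let $t\geq2p$. The last $p$ weights determine $U_t$ up to $\kappa$. The residue $r_{t-p}$ is independent of them, and its law is uniform up to $O(\kappa)$. Therefore
\[
\P(r_t=r,\ 1/2\mp U_t<x)=x/N+O(\kappa).
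\]
The next weight is independent of the past, so for $t>2p$ we get
\[
\P(K_t)=\delta\frac NM\sum_i(\alpha_i^++\alpha_i^-)+O(\kappa).
\]
On $K_s$, the point $U_s$ is at distance at least $1/(2M)$ from $\pm1/2$. By (\ref{RETURN}), it follows that $\P(K_s\cap K_t)=O(\delta^2)$ for $2p<s<t$.

The errors $n^2\delta^2$, $n\kappa$ and $p\delta$ are all $o(\tau)$. The Bonferroni inequalities then show that the union of the $K_t$ over $2p<t\leq n$ has probability $\tau\frac NM\sum_i(\alpha_i^++\alpha_i^-)+o(\tau)$. If $z_0$ is safe, (\ref{RETURN}) shows that the first $2p$ events have total probability $O(p\delta\kappa^{-1/3})=o(\tau)$. \qed

\begin{thebibliography}{9}
\bibitem{AF00} V.~Afraimovich and B.~Fernandez, Topological properties of linearly coupled expanding map lattices, {\it Nonlinearity} {\bf 13} (2000) 973--993.
\bibitem{B97} J.~Buzzi, Intrinsic ergodicity of affine maps in $[0,1]^d$, {\it Monatsh.\ Math.} {\bf 124} (1997) 97--118.
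\bibitem{CF13} R.~Coutinho and B.~Fernandez, Extensive bounds on the topological entropy of repellers in piecewise expanding coupled map lattices, {\it Ergodic Theory Dynam.\ Systems} {\bf 33} (2013).
\bibitem{CFG08} R.~Coutinho, B.~Fernandez and P.~Guiraud, Symbolic dynamics of two coupled Lorenz maps: from uncoupled regime to synchronisation, {\it Physica D} {\bf 237} (2008); mp\_arc 07-170.
\bibitem{DZ98} A.~Dembo and O.~Zeitouni, {\it Large Deviations Techniques and Applications}, second edition, Springer, 1998.
\bibitem{FG04} B.~Fernandez and P.~Guiraud, Route to chaotic synchronisation in coupled map lattices: Rigorous results, {\it Discrete Contin.\ Dyn.\ Syst.\ Ser.\ B} {\bf 4} (2004); arXiv:nlin/0210019.
\bibitem{KR06} B.~Kruglikov and M.~Rypdal, Entropy via multiplicity, {\it Discrete Contin.\ Dyn.\ Syst.} {\bf 16} (2006); arXiv:math/0505019.
\bibitem{RS78} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978, Chapter XIII.
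\end{thebibliography}

\end{document}
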